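\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Non-algebraicity by counting zeros]
{Non-algebraicity of quotients of non-classical flag domains by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
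Griffiths, Robles and Toledo showed that the quotient of a non-classical flag domain by an infinite, finitely generated discrete group is never algebraic. We give an elementary proof, whose main step is to count the zeros of one section of a line bundle on $\bP^1$. The proof uses neither chains of subvarieties nor the Shafarevich map. It allows torsion and does not need finite generation.
\end{abstract}

\keywords{Flag domain, period domain, meromorphic function}
\maketitle

\section{Introduction}

This note gives short proofs of the two theorems on non-classical flag domains in the paper \cite{GRT} of Griffiths, Robles and Toledo. The first concerns chains of compact subvarieties. The second, which is our main concern, says that quotients by infinite discrete groups are not algebraic. We derive each of them directly from one observation about the zeros of vector fields.

Throughout, $G$ is a connected, non-compact, simple real Lie group of adjoint type that has a compact Cartan subgroup $T$. A \emph{flag domain} is a manifold $D=G/V$ with an invariant complex structure, where $V$ is compact and is the centralizer of a subtorus of $T$. The action of $G$ on $D$ is effective. Write $n=\dim_\bC D$, let $K\supset V$ be a maximal compact subgroup, and let $p:D\to G/K$ be the projection. One calls $D$ \emph{non-classical} if $G/K$ has no Hermitian symmetric structure for which $p$ is holomorphic or anti-holomorphic.

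The domain $D$ is open in a projective variety $\check D$ on which the complexification $G_\bC$ acts transitively, and it contains the compact complex submanifold $Z=K/V$. Let $U$ be the component of the identity in the open set $\{g\in G_\bC : gZ\subset D\}$. The subvarieties $gZ$ with $g\in U$ will be called \emph{cycles}.

\begin{theorem}[\cite{H1}, \cite{GRT}]\label{thm:chains}
If $D$ is non-classical, then any two of its points lie on a connected union of finitely many cycles.
\end{theorem}

An \emph{algebraic structure} on a complex analytic space $X$ is an isomorphism $X\cong W^{\mathrm{an}}$, where $W$ is a scheme of finite type over $\bC$.

\begin{theorem}\label{thm:main}
Suppose that $D$ is non-classical and that $\Gamma$ is an infinite discrete subgroup of $G$. Then the field of $\Gamma$-invariant meromorphic functions on $D$ has transcendence degree less than $n$ over $\bC$. In particular, $X=\Gamma\backslash D$ has no algebraic structure.
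\end{theorem}

The interest of such quotients comes from Hodge theory, where they are the usual targets of period maps in weight greater than one. Non-algebraicity is due to Carlson and Toledo \cite{CT} for co-compact $\Gamma$, and is the main theorem of \cite{GRT} for finitely generated $\Gamma$. The argument in \cite{GRT} first obtains Theorem \ref{thm:chains} from a bracket-generating distribution. It then removes torsion, using an estimate on fixed point sets and the Riemann existence theorem, and finally applies Koll\'ar's Shafarevich map. For lattices, Liu and Shen \cite{LS} obtain stronger conclusions by averaging positive currents.

The work closest to ours is that of Koll\'ar \cite{Ko}, who proves that every meromorphic function on $D$ is rational on $\check D$. Theorem \ref{thm:main} follows from his result by the argument of \S\ref{S:invariant}, so we claim novelty only for the proof. All that the argument requires is a bound for the order to which a section of a line bundle on $D$ can vanish at one point. Koll\'ar obtains such a bound in three steps; see also Huckleberry's version for flag domains in \cite{H2}. One shows that $D$ is connected by chains of cycles, then that chains of bounded length reach an open set, and then, following Nadel \cite{Na}, that high order vanishing propagates along a chain. Alternatively, one can prove that $D$ is pseudoconcave \cite{HHL,HHS} and invoke Andreotti's theory \cite{An}.

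Here these steps are replaced by a single differentiation. We differentiate the section along vector fields each of which has a zero on a fixed rational curve, and restrict the result to that curve. Each derivative loses at most one zero at the given point and gains one elsewhere, so the degree bounds the order of vanishing (Lemma \ref{lem:order}). No subvariety has to be moved, and the only input from Lie theory is textbook material.

The other ingredients have precedents. A form of Lemma \ref{lem:span}, stated for the tangent space of the cycle space and proved by cases, is used by Hayama, Huckleberry and Latif \cite[\S4.2]{HHL}. Taking the leading term of a section along a subvariety is also the first move in the propagation lemma of \cite{Ko}. The dimension count in \S\ref{S:count} is the classical one of Siegel \cite{Si}; it is used in \cite{Ko}, and its conclusion is known near any submanifold of positive dimension with ample normal bundle \cite{Ha}. Bounds on spaces of sections are used to prove finiteness of coverings by Napier and Ramachandran \cite{NR}.

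The proof of Theorem \ref{thm:main} occupies \S\S\ref{S:flag}, \ref{S:order} and \ref{S:main}. It does not use Theorem \ref{thm:chains}, which is a by-product proved in \S\ref{S:chains}.

\section{Flag Domains}\label{S:flag}

\subsection{Lie theory preliminaries}

Write $\ft,\fv,\fk,\fg$ for the Lie algebras of $T,V,K,G$. We need three standard facts; see \cite{He}, especially Chapter VIII.
\begin{enumerate}
\item[(a)] The group $K$ is connected and $T$ is a maximal torus in it, so every element of $\fk$ is $K$-conjugate to an element of $\ft$.
\item[(b)] The real representation of $K$ on $\fg/\fk$ is irreducible, because $\fg$ is simple.
\item[(c)] A $K$-invariant complex structure on the vector space $\fg/\fk$ extends to a $G$-invariant complex structure on $G/K$, and this makes $G/K$ Hermitian symmetric.
\end{enumerate}

\subsection{The compact dual}

For the standard descriptions of $D$ and $Z$ that follow, see \cite{Wo,FHW}. The compact dual is $\check D=G_\bC/P$, with $P$ parabolic and $G\cap P=V$, and $D$ is the $G$-orbit of the base point $o=eP$. Let $\fp$ be the Lie algebra of $P$. Since the orbit is open, the natural map
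\begin{equation}\label{E:open}
  \fg/\fv\ \longrightarrow\ \fg_\bC/\fp
\end{equation}
is bijective, and it defines the complex structure of $D$ at $o$.

We regard each $\xi\in\fg_\bC$ as a holomorphic vector field on $D$. Evaluation at $x\in D$ maps $\fg_\bC$ onto the holomorphic tangent space $\cT_xD$. Its kernel
\[
  \fp_x=\{\xi\in\fg_\bC : \xi(x)=0\}
\]
satisfies $\fp_{go}=\Ad(g)\fp$ for $g\in G$.

\subsection{A rational curve}

From now on $D$ is non-classical. This hypothesis enters only through the next lemma.

\begin{lemma}\label{lem:span}
The subspaces $\fp_z$, for $z\in Z$, span $\fg_\bC$.
\end{lemma}

\begin{proof}
Let $\fm$ be their span. Since $Z=Ko$, the complex subspace $\fm$ is $K$-stable. It contains $\fp\supset\ft$, so it contains $\fk$ by (a). By (b), $\fm\cap\fg$ is either $\fg$ or $\fk$. In the first case $\fm=\fg_\bC$.

In the second case the $K$-equivariant map $\fg/\fk\to\fg_\bC/\fm$ is injective, and it is surjective because \eqref{E:open} is. Thus $\fg/\fk$ acquires a $K$-invariant complex structure, and $G/K$ is Hermitian symmetric by (c). The differential of $p$ at $o$ becomes the projection $\fg_\bC/\fp\to\fg_\bC/\fm$, which is complex linear. Being $G$-equivariant, $p$ is holomorphic, contrary to hypothesis.
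\end{proof}

The flag variety $Z=K_\bC/(K_\bC\cap P)$ has a dense Zariski open subset $Z^\circ$ isomorphic to an affine space, namely an open Bruhat cell. As $\fp_z$ varies continuously with $z$, the $\fp_z$ with $z\in Z^\circ$ already span $\fg_\bC$. Fix $z_0\in Z^\circ$. We can then choose $\xi_1,\dots,\xi_n\in\fg_\bC$ and points $z_1,\dots,z_n\in Z^\circ$, not necessarily distinct, such that
\begin{equation}\label{E:frame}
\begin{gathered}
  \xi_1(z_0),\dots,\xi_n(z_0)\ \text{ is a basis of }\cT_{z_0}D,\\
  \xi_i(z_i)=0\quad\text{for }i=1,\dots,n.
\end{gathered}
\end{equation}
Lagrange interpolation gives a polynomial map $\bC\to Z^\circ$ taking $0,1,\dots,n$ to $z_0,z_1,\dots,z_n$. Since $Z$ is projective, it extends to a holomorphic map
\[
  c:\bP^1\to Z\subset D,\qquad c(i)=z_i\quad(0\le i\le n).
\]

\begin{lemma}\label{lem:order}
If $L$ is a holomorphic line bundle on $D$ and $s$ is a non-zero holomorphic section of $L$, then
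\[
  \ord_{z_0}s\ \le\ \deg c^*L .
\]
\end{lemma}

Here $\ord_xs$ is the lowest degree that occurs in the Taylor series of $s$ at $x$. It is finite because $D$ is connected.

\section{Proof of Lemma \ref{lem:order}}\label{S:order}

Put
\[
  \mu=\ord_{z_0}s,\qquad j=\min_{t\in\bP^1}\ord_{c(t)}s,
\]
so that $0\le j\le\mu$. For $t\in\bP^1$, let $\sigma_t$ be the $j$-th derivative of $s$ at $c(t)$. In local coordinates on $D$ and a local trivialization of $L$,
\begin{equation}\label{E:sigma}
  \sigma_t(v_1,\dots,v_j)=\sum_{a_1,\dots,a_j}
  (\partial_{a_1}\cdots\partial_{a_j}s)(c(t))\;v_1^{a_1}\cdots v_j^{a_j}.
\end{equation}
The extra terms produced by a change of coordinates or of trivialization involve derivatives of $s$ of order less than $j$, and these vanish along $c$. Hence $\sigma_t$ is a well-defined $j$-linear form on $\cT_{c(t)}D$ with values in $L_{c(t)}$. (For $j=0$ it is $s(c(t))$.) It is holomorphic in $t$, and by the choice of $j$ it does not vanish identically.

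By \eqref{E:frame}, the vectors $\xi_i(c(t))$ form a basis for all $t$ near $0$. So there are indices $i_1,\dots,i_j\in\{1,\dots,n\}$, possibly repeated, for which
\[
  \tau(t)=\sigma_t\bigl(\xi_{i_1}(c(t)),\dots,\xi_{i_j}(c(t))\bigr)
\]
is a non-zero holomorphic section of $c^*L$. We count its zeros with multiplicity.
\begin{itemize}
\item The derivatives of $s$ in \eqref{E:sigma} vanish at $z_0$ to order at least $\mu-j$. So $\tau$ has at least $\mu-j$ zeros at $t=0$.
\item Each argument $\xi_i(c(t))$ is divisible by $t-i$ near $t=i$, by \eqref{E:frame}. There are $j$ arguments, so by multilinearity $\tau$ has at least $j$ zeros in $\{1,\dots,n\}$.
\end{itemize}
Therefore $\deg c^*L\ge(\mu-j)+j=\mu$. \qed

\section{Proof of Theorem \ref{thm:chains}}\label{S:chains}

Call two points equivalent if they lie on a connected union of finitely many cycles. Since $GU=U$ and $GZ=D$, this is a $G$-invariant equivalence relation on $D$. For small $t=(t_1,\dots,t_n)\in\bC^n$, the elements
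\[
  g_0=e,\qquad g_i=\exp(t_1\xi_1)\cdots\exp(t_i\xi_i)\quad(1\le i\le n)
\]
belong to $U$. As $\exp(t_i\xi_i)$ fixes $z_i$, the cycles $g_{i-1}Z$ and $g_iZ$ share the point $g_{i-1}z_i=g_iz_i$. Thus $g_nz_0$ is equivalent to $z_0$. By \eqref{E:frame}, the map $t\mapsto g_nz_0$ has invertible differential at $0$, so the class of $z_0$ contains a neighborhood of $z_0$. By $G$-invariance every class is open. Since $D$ is connected, there is only one class. \qed

\section{Proof of Theorem \ref{thm:main}}\label{S:main}

Let $\cM(D)$ be the field of meromorphic functions on $D$.

\subsection{Algebraic dependence}\label{S:count}

\begin{proposition}\label{prop:dependence}
Any $n+1$ functions $f_0,\dots,f_n\in\cM(D)$ are algebraically dependent over $\bC$.
\end{proposition}

\begin{proof}
Let $E$ be the sum of their polar divisors, let $L=\cO_D(E)$, and let $s$ be the canonical section of $L$. Then $s,f_0s,\dots,f_ns$ are holomorphic sections of $L$. Put $d=\deg c^*L$, which is non-negative by Lemma \ref{lem:order}.

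If $Q$ is a polynomial of degree at most $k$ in $n+1$ variables, then $Q(f_0,\dots,f_n)s^k$ is a holomorphic section of $L^k$. Asking that it vanish at $z_0$ to order greater than $kd$ imposes $\binom{kd+n}{n}$ homogeneous linear conditions on the $\binom{k+n+1}{n+1}$ coefficients of $Q$. The first number is $O(k^n)$ and the second grows like $k^{n+1}$, so for large $k$ there is a solution $Q\ne0$. Since $\deg c^*L^k=kd$, Lemma \ref{lem:order} forces the section to be zero. Hence $Q(f_0,\dots,f_n)=0$.
\end{proof}

\subsection{Invariant functions}\label{S:invariant}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $f_1,\dots,f_n\in\cM(D)$ are $\Gamma$-invariant and algebraically independent. By Proposition \ref{prop:dependence}, each $h\in\cM(D)$ is a root of a non-zero polynomial with coefficients in $\bC[f_1,\dots,f_n]$. The group $\Gamma$ fixes these coefficients, so it permutes the finitely many roots in $\cM(D)$. Thus $h$ is fixed by a subgroup of finite index.

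Embed $\check D$ in $\bP^r$, with the coordinate $x_0$ not identically zero on $\check D$, and apply this to the functions $x_1/x_0,\dots,x_r/x_0$. Some subgroup $\Gamma'\subset\Gamma$ of finite index fixes all of them. Each element of $\Gamma'$ is then the identity on a dense open subset of $D$, hence on $D$. As $G$ acts effectively, $\Gamma'$ is trivial and $\Gamma$ is finite. This contradiction proves the first assertion.

Now suppose that $X=W^{\mathrm{an}}$. Since $X$ is reduced and irreducible of dimension $n$, so is $W$, and its function field $\bC(W)$ has transcendence degree $n$. Near any point of $X$, singular or not, an element of $\bC(W)$ is a ratio of holomorphic functions whose denominator has a nowhere dense zero set. The quotient map $D\to X$ is holomorphic and open, so pull-back embeds $\bC(W)$ in the field of $\Gamma$-invariant meromorphic functions on $D$. This contradicts the first assertion.
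\end{proof}

\begin{remark}
Koll\'ar observed that $X$ cannot even be a Zariski open subset of a compact space of class $\cC$, that is, one bimeromorphic to a compact K\"ahler manifold $Y$. This is recorded in \cite{GRT} and proved in \cite[Theorem 5.3]{LS}, for finitely generated $\Gamma$. It follows for all infinite discrete $\Gamma$ from Theorem \ref{thm:main}, once one knows, as in \cite{LS}, that $Y$ would be projective.

To see this, note that holomorphic functions on $D$ are constant, by Lemma \ref{lem:order} with $L$ trivial. If $\omega$ is a holomorphic $2$-form on $D$, then $\omega(\xi_i,\xi_l)$ is constant and vanishes at $z_i$, so $\omega=0$ by \eqref{E:frame}. The meromorphic map $D\dashrightarrow Y$ is $\Gamma$-invariant, generically of rank $n$, and holomorphic outside an analytic set of codimension at least two. Holomorphic forms and meromorphic functions on $Y$ therefore pull back injectively to $D$. Hence $H^{2,0}(Y)=0$, and the compact K\"ahler manifold $Y$ is projective by Kodaira's embedding theorem. The pull-back of $\bC(Y)$ then contradicts Theorem \ref{thm:main}.
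\end{remark}

\begin{thebibliography}{FHW}

\bibitem[An]{An} A.~Andreotti, \emph{Th\'eor\`emes de d\'ependance alg\'ebrique sur les espaces complexes pseudo-concaves}, Bull. Soc. Math. France \textbf{91} (1963), 1--38.

\bibitem[CT]{CT} J.~Carlson and D.~Toledo, \emph{Compact quotients of non-classical domains are not K\"ahler}, in: Hodge Theory, Complex Geometry, and Representation Theory, Contemp. Math. \textbf{608}, Amer. Math. Soc., 2014.

\bibitem[FHW]{FHW} G.~Fels, A.~Huckleberry and J.~A.~Wolf, \emph{Cycle Spaces of Flag Domains: A Complex Geometric Viewpoint}, Progr. Math. \textbf{245}, Birkh\"auser, 2006.

\bibitem[GRT]{GRT} P.~Griffiths, C.~Robles and D.~Toledo, \emph{Quotients of non-classical flag domains are not algebraic}, Algebr. Geom. \textbf{1} (2014), 1--13; arXiv:1303.0252.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. \textbf{88} (1968), 403--450.

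\bibitem[HHL]{HHL} T.~Hayama, A.~Huckleberry and Q.~Latif, \emph{Pseudoconcavity of flag domains: the method of supporting cycles}, Math. Ann. \textbf{375} (2019), 671--685; arXiv:1711.09333.

\bibitem[He]{He} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem[HHS]{HHS} J.~Hong, A.~Huckleberry and A.~Seo, \emph{Normal bundles of cycles in flag domains}, arXiv:1807.07311.

\bibitem[H1]{H1} A.~Huckleberry, \emph{Remarks on homogeneous manifolds satisfying Levi conditions}, Boll. Unione Mat. Ital. (9) \textbf{3} (2010), 1--23; arXiv:1003.5971.

\bibitem[H2]{H2} A.~Huckleberry, \emph{Cycle connectivity and automorphism groups of flag domains}, in: Developments and Retrospectives in Lie Theory, Dev. Math. \textbf{37}, Springer, 2014, 113--126; arXiv:1403.4993.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Neighborhoods of subvarieties in homogeneous spaces}, in: Hodge Theory and Classical Algebraic Geometry, Contemp. Math. \textbf{647}, Amer. Math. Soc., 2015, 91--107; arXiv:1308.5603.

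\bibitem[LS]{LS} K.~Liu and Y.~Shen, \emph{Vanishing theorems and geometric structures on non-classical flag domains}, arXiv:2405.16536.

\bibitem[Na]{Na} A.~M.~Nadel, \emph{The boundedness of degree of Fano varieties with Picard number one}, J. Amer. Math. Soc. \textbf{4} (1991), 681--692.

\bibitem[NR]{NR} T.~Napier and M.~Ramachandran, \emph{The $L^2$ $\bar\partial$-method, weak Lefschetz theorems, and the topology of K\"ahler manifolds}, J. Amer. Math. Soc. \textbf{11} (1998), 375--396.

\bibitem[Si]{Si} C.~L.~Siegel, \emph{Meromorphe Funktionen auf kompakten analytischen Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. IIa (1955), 71--77.

\bibitem[Wo]{Wo} J.~A.~Wolf, \emph{The action of a real semisimple group on a complex flag manifold. I}, Bull. Amer. Math. Soc. \textbf{75} (1969), 1121--1237.

\end{thebibliography}

\end{document}
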